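\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\f}{\varphi}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\uu}{\mathbf{u}}

\begin{document}

\title{The Decision Problem for Lattice-Free Real-Valued Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-order logic over the ordered additive group of real numbers is shown not to be recursively axiomatizable, even when the lattice connectives are removed. Validity is $\Pi^0_1$-complete for sentences with two variables and one binary predicate, while the monadic and one-variable fragments are decidable in polynomial time. The countermodels are finite metric spaces, so the valid sentences of affine continuous logic are not recursively enumerable either. The nonamenability of Thompson's group $F$ is then used to refute the finite model property: there is a sentence that holds in every compact metric space and fails in some bounded one.
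\end{abstract}

\maketitle

\section{Introduction}

Real-valued predicate logics interpret predicates as real functions and quantifiers as infima and suprema. They include \L ukasiewicz logic, used for reasoning with degrees of truth, and continuous logic, used in the model theory of metric structures~\cite{BBHU}. Their expressive power has a cost. Scarpellini proved that first-order \L ukasiewicz logic is not recursively axiomatizable~\cite{Sca}, and Ragaz that its valid sentences form a $\Pi^0_2$-complete set~\cite{Rag}. Both arguments use connectives defined from $\min$ and $\max$ to imitate classical reasoning.

The logic obtained by discarding these connectives, keeping only addition, subtraction, and the quantifiers, has been studied in two settings. In proof theory it is the multiplicative fragment of first-order Abelian logic (for the propositional logic, see~\cite{Cas,MS}). In model theory, equipped with a metric and real scalars, it is known as affine logic~\cite{Bag1,BIT}. There have been reasons to expect that it is easier to handle than the full logic. Its modal counterpart is decided by solving a single linear program and has a finitary axiomatization~\cite{DMS}, its one-variable fragment was axiomatized by Metcalfe and Tuyt~\cite{MT}, and first-order multiplicative linear logic is decidable~\cite{LS}. For affine logic, approximate completeness is known~\cite{BS}. The affine part of Peano arithmetic is undecidable~\cite{Bag2}, but this concerns the consequences of an infinite set of axioms. Whether the \emph{valid} lattice-free sentences can be decided, or at least recursively axiomatized, has to our knowledge remained open beyond one variable.

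In this paper we answer both questions negatively. The obstacle to the usual reductions is convexity. Any two structures have an average, defined on the product of their domains, in which each sentence takes the average of its two values. A sentence therefore cannot force a predicate to be two-valued, and an error in one step of a simulated computation can be spread thinly over all steps. We use instead an undecidable problem that is already convex, namely whether a linear functional is non-positive on a cone generated by matrix products. After rescaling the matrices to be contractions, the total effect of all errors is bounded by a fixed multiple of the largest one, and this bound can be written as a single sentence.

Our first main result locates the boundary in terms of arity and number of variables. Validity is decidable in polynomial time for monadic signatures and for one variable. In every other case it is not recursively enumerable, and for two variables it is $\Pi^0_1$-complete. The lower bound needs only one binary predicate, interpreted in the countermodels as a metric, and so applies to affine logic in the empty signature. Our second main result is that the finite model property, which holds for two variables, fails in general. Here Brouwer's fixed point theorem supplies an inequality that holds in all finite structures, and the recently established nonamenability of Thompson's group $F$~\cite{OAI,Jus} supplies an infinite countermodel. We do not determine the exact degree of validity when the number of variables is unrestricted: it is $\Pi^0_1$-hard and lies in $\Pi^0_2$.

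\section{A Lattice-Free Predicate Logic}\label{s:logic}

In this section we define the logic, establish the upper bounds, and explain the connection with affine logic.

\subsection{Syntax and Semantics}

A \emph{signature} is a finite non-empty set of predicate symbols of positive arities. There are no function symbols and no equality. \emph{Formulas} are built from atoms $P(x_1,\dots,x_n)$ using $\to$ and $\forall$. A \emph{structure} consists of a non-empty set $M$ and a bounded function $M^n\to\R$ for each $n$-ary predicate symbol. Under an assignment of elements to variables, the value of $\f\to\psi$ is the value of $\psi$ minus that of $\f$, and the value of $(\forall x)\f$ is the infimum of the values of $\f$ as $x$ ranges over $M$. Every formula thus defines a bounded function, which we denote by the same symbol. A sentence \emph{holds} in a structure if its value is at least $0$, \emph{fails} there otherwise, and is \emph{valid} if it holds in all structures.

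Negation, addition, and suprema are definable: take $\f\to(\f\to\f)$ for $-\f$, then $(-\f)\to\psi$ for $\f+\psi$, and $-(\forall x)(-\f)$ for $\sup_x\f$. Since quantifiers commute with multiplication by positive numbers, any expression built from atoms by rational linear combinations, $\sup$, and $\inf$ can be effectively converted into a formula in the same variables that defines a positive multiple of it. We use such expressions freely. A \emph{two-variable} formula is one that uses only $x$ and $y$, free or bound. For such a formula $\f(x)$, we obtain $\f(y)$ by interchanging $x$ and $y$ throughout.

\begin{exa}
Let $\rho(x,y):=R(x,y)-\inf_y R(x,y)$. Then the sentence
\[
\sup_x\sup_y\,\bigl(P(y)-P(x)-\rho(x,y)\bigr)
\]
is valid. Given $\delta>0$, choose $a_0,a_1,\dots$ with $\rho(a_i,a_{i+1})<\delta$. The average of $P(a_{i+1})-P(a_i)$ over $i<n$ tends to $0$ because $P$ is bounded, so the value of the sentence is at least $-\delta$. Note that $\rho$ serves here to select a successor for each element. The same device will be used in both of our main constructions.
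\end{exa}

\subsection{Upper Bounds}

Multiplying all predicates of a structure by $\lambda>0$ multiplies the value of every formula by $\lambda$. Changing all predicates by at most $\delta$ changes the value of $\f$ by at most $|\f|\delta$, where $|\f|$ is the number of occurrences of atoms in $\f$. Hence, by scaling and rounding, a sentence that fails in some structure also fails in one with the same domain whose predicates take values in $\{-k,\dots,k\}$ for some $k\ge1$.

\begin{prop}\label{p:upper}
The set of valid sentences is in $\Pi^0_2$. The set of sentences that hold in all finite structures is in $\Pi^0_1$, and a two-variable sentence belongs to this set only if it is valid.
\end{prop}

\begin{proof}
Fix $k$ and introduce classical predicates $P_j$, for $|j|\le k$, for each symbol $P$. A classical structure determines a $\{-k,\dots,k\}$-valued one, in which $P$ takes the largest $j$ such that $P_j$ is true, or $-k$ if there is no such $j$. Every $\{-k,\dots,k\}$-valued structure arises in this way. For each formula $\f$ and integer $r$ we define a classical formula $[\f\ge r]$, in the same variables, that expresses the indicated inequality. For an atom $P(\bar x)$, take $\top$ if $r\le-k$ and $\bigvee_{j\ge r}P_j(\bar x)$ otherwise. Then let
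\begin{align*}
[\f\to\psi\ge r]&:=\bigvee_{|s|\le k|\f|}\bigl([\psi\ge r+s]\wedge\neg[\f\ge s+1]\bigr),\\
[(\forall x)\f\ge r]&:=(\forall x)[\f\ge r].
\end{align*}
A sentence $\f$ is valid if and only if $[\f\ge0]$ is classically valid for every $k$, which is a $\Pi^0_2$ condition. Failure in a finite structure is recursively enumerable, since only integer-valued structures need be checked. The last claim follows because every satisfiable classical two-variable sentence without function symbols has a finite model~\cite{Mor,GKV}.
\end{proof}

The next proof introduces one witness for each quantifier of the relevant polarity and then solves a single linear program. This is the method used for the modal case in~\cite{DMS}. Decidability for one variable is due to Metcalfe and Tuyt~\cite{MT}.

\begin{prop}\label{p:monadic}
Validity is decidable in polynomial time for sentences containing only unary predicates, and for sentences containing only one variable.
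\end{prop}

\begin{proof}
With one variable, each atom $P(x,\dots,x)$ can be treated as unary. So suppose that the predicates are $P_1,\dots,P_n$, all unary, and write $\mathbf P(x)=(P_1(x),\dots,P_n(x))$. A summand not containing $x$ free can be moved outside the scope of a quantifier binding $x$. Working from the inside out, we rewrite a given sentence in polynomial time as
\[
\sum_{i=1}^p\sup_x\,\ell_i\cdot\mathbf P(x)\;-\;\sum_{j=1}^q\sup_x\,m_j\cdot\mathbf P(x),
\]
where $\ell_i,m_j\in\mathbb Z^n$ and, adding a zero term if necessary, $q\ge1$. This sentence fails in some structure if and only if the following system has a solution $y_i\in\R$, $z_j\in\R^n$:
\[
y_i\ge\ell_i\cdot z_j\quad(i\le p,\ j\le q),\qquad \sum_i y_i<\sum_j m_j\cdot z_j .
\]
Given a countermodel, let $y_i$ be the $i$th supremum of the first sum and let $z_j=\mathbf P(a_j)$, where $a_j$ nearly attains the $j$th supremum of the second. Given a solution, take the domain $\{1,\dots,q\}$ with $\mathbf P(j)=z_j$. The system can be tested in polynomial time~\cite{Kha}.
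\end{proof}

\subsection{Affine Logic}

A structure for affine logic is a complete bounded metric space with functions and real-valued predicates that obey bounds and moduli of continuity prescribed by the signature. Formulas are built from atoms, including $d(x,y)$, by affine connectives, $\sup$, and $\inf$ (see~\cite{Bag1,BIT}). We consider one-sorted signatures and rational coefficients, and again call a sentence valid if its value is never negative.

Let us call a formula whose only predicate is the binary symbol $d$ a \emph{$d$-formula}. A valid $d$-sentence is clearly valid in affine logic. On the other hand, a $d$-sentence that fails in a complete bounded metric space is invalid in affine logic, whatever the signature: we rescale the metric to meet the prescribed bound and interpret all other symbols by constant functions.

\section{Coding in Metric Spaces}\label{s:coding}

Both of our constructions require several unary predicates with prescribed values. We show here that these can be defined from a metric using two variables. Fix $N\ge1$, and let $L=4N$ and $B=2L^2$. For $1\le m\le L$ and $1\le j\le N$, define
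\begin{align*}
\ecc(x)&:=\sup_y d(x,y),\\
h_m(x)&:=\sup_y\,\bigl(d(x,y)+2m\,\ecc(y)\bigr),\\
U_j(x)&:=h_{4j}(x)-3h_{4j-1}(x)+3h_{4j-2}(x)-h_{4j-3}(x).
\end{align*}
It will be convenient to describe a metric by its \emph{excess} $e(a,b):=d(a,b)-10B$. In particular, $e(a,a)=-10B$.

\begin{lem}\label{l:coding}
Let $X$ be a non-empty set and $f_1,\dots,f_N\colon X\to[-\frac14,\frac14]$, and assign a number in $[-4B,-B]$ to each unordered pair of distinct elements of $X$. Then there is a metric space on a disjoint union $X\cup H$, finite or countable if $X$ is, such that
\begin{enumerate}
\item[(i)] the excess of each pair of distinct elements of $X$ is the assigned number;
\item[(ii)] the excess of any other pair of distinct points lies in $[-B,L]$;
\item[(iii)] $U_j=f_j$ on $X$ and $U_j=0$ on $H$, for $1\le j\le N$.
\end{enumerate}
All non-zero distances in this space lie in $[6B,11B]$.
\end{lem}

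\begin{proof}
Let $H=X\times\{0,\dots,L\}\times\{0,1\}$. Put $\sigma_{4j}=f_j$ for $1\le j\le N$, and $\sigma_l=0$ for all other $l\in\{0,\dots,L\}$. Define the excess on $X$ by (i), let
\[
e\bigl((a,l,0),(a,l,1)\bigr)=l\qquad\text{and}\qquad e\bigl(a,(a,l,0)\bigr)=\sigma_l(a)-l^2,
\]
symmetrically, and give every remaining pair of distinct points excess $-B$. Then (ii) holds. All non-zero distances lie in $[6B,11B]$, so the triangle inequality is satisfied.

Observe that $e(a,(a,l,0))\le0$, with equality when $l=0$. Hence $\ecc=10B+\lambda$, where $\lambda(a)=0$ for $a\in X$ and $\lambda(a,l,i)=l$. It follows that
\[
h_m(p)=10B(1+2m)+\sup_{p'}\,\bigl(e(p,p')+2m\lambda(p')\bigr).
\]
A point $p'$ with $e(p,p')\le-B$ contributes at most $-B+2L^2=0$ to this supremum.

If $p=a\in X$, the remaining points are the $(a,l,0)$, which contribute
\[
m^2-(l-m)^2+\sigma_l(a).
\]
Since $|\sigma_l|\le\frac14$, this is largest when $l=m$, and it is then positive. So
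\[
h_m(a)=10B(1+2m)+m^2+\sigma_m(a).
\]
If $p=(a,l,i)$, then $(a,l,1-i)$ contributes $(1+2m)l\ge0$ and $a$ contributes at most $0$. So $h_m(p)=(10B+l)(1+2m)$. The third difference defining $U_j$ annihilates polynomials in $m$ of degree at most two, and (iii) follows.
\end{proof}

\section{The Two-Variable Fragment}\label{s:two}

In this section we associate a two-variable $d$-sentence with each instance of a problem about matrix products. We prove first that the sentence is valid for one answer, and then that it fails in a finite metric space for the other.

\subsection{Cones of Matrix Products}

We give $\R^n$ the maximum norm and matrices the corresponding operator norm. A \emph{cone instance} consists of $A_1,\dots,A_k\in\Q^{n\times n}$ and $v,c\in\Q^n$ such that
\[
\sum_i\|A_i\|\le\tfrac12,\qquad \|v\|\le1,\qquad \sum_j|c_j|\le1 .
\]
For a word $w=i_1\dots i_m$ over $\{1,\dots,k\}$, possibly empty, let $A_w=A_{i_1}\cdots A_{i_m}$. We call the instance \emph{non-positive} if $c\cdot A_wv\le0$ for every word $w$. The following lemma is a standard fact about weighted automata (see~\cite{Paz,BC}), and we include the short proof.

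\begin{lem}\label{l:cone}
The set of non-positive cone instances is $\Pi^0_1$-hard.
\end{lem}

\begin{proof}
We reduce the complement of Post's correspondence problem. Let $(\alpha_i,\beta_i)$, for $1\le i\le k$, be pairs of words over the digits $1$ and $2$. For $w=i_1\dots i_m$, let $a$ and $b$ be the numbers with ternary expansions $\alpha_{i_m}\cdots\alpha_{i_1}$ and $\beta_{i_m}\cdots\beta_{i_1}$, and let
\[
z(w)=(\iota,1,a,b,a^2,ab,b^2),
\]
where $\iota=1$ if $w$ is empty and $\iota=0$ otherwise. Prefixing $i$ to $w$ changes $a$ and $b$ by affine maps depending only on $i$, so $z(iw)=A_iz(w)$ for a computable matrix $A_i$. Let $v$ be the value of $z$ at the empty word, and choose $c$ so that $c\cdot z(w)=1-\iota-(a-b)^2$. This number is positive exactly when $w$ is non-empty and $a=b$, that is, when the reversal of $w$ is a solution. Multiplying the $A_i$ and $c$ by small positive rationals preserves signs and gives a cone instance.
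\end{proof}

\subsection{The Sentence}

Fix a cone instance. Let $u_1(x),\dots,u_n(x)$, $q(x)$, and $T_1(x,y),\dots,T_k(x,y)$ be two-variable formulas, for the moment arbitrary. We think of a point $y$ maximizing $T_i(x,y)$ as the $i$th successor of $x$. The following formulas give upper and lower estimates for $u_j$ at this successor:
\begin{align*}
u^+_{ij}(x)&:=\sup_y\,\bigl(T_i(x,y)+u_j(y)\bigr)-\sup_y T_i(x,y),\\
u^-_{ij}(x)&:=\sup_y T_i(x,y)-\sup_y\,\bigl(T_i(x,y)-u_j(y)\bigr).
\end{align*}
Write $\uu=(u_j)_j$ and $\uu_i^+=(u^+_{ij})_j$, and define
\begin{align*}
\omega(x)&:=q(x)-\inf_x q(x), &
\mathbf r(x)&:=\uu(x)-\omega(x)v-\sum_i A_i\uu_i^+(x),\\
\mathbf t&:=\bigl(\inf_x r_j(x)\bigr)_j, &
\mathbf s&:=\Bigl(I-\sum_iA_i\Bigr)^{-1}\mathbf t,\\
\varepsilon_1&:=\sum_j\bigl(\sup_x r_j(x)-\inf_x r_j(x)\bigr), &
\varepsilon_2&:=\sum_{i,j}\sup_x\,\bigl(u^+_{ij}(x)-u^-_{ij}(x)\bigr).
\end{align*}
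The inverse exists because $\|\sum_iA_i\|\le\frac12$, and it is a rational matrix. We obtain a two-variable sentence
\[
\Phi:=2\varepsilon_1+\varepsilon_2-\sup_x\,c\cdot\bigl(\uu(x)-\mathbf s\bigr).
\]

\begin{lem}\label{l:sound}
If the cone instance is non-positive, then $\Phi$ is valid.
\end{lem}

\begin{proof}
Fix a structure, an element $a$, and $\delta>0$. For each $i$, choose $b_i$ with $T_i(a,b_i)\ge\sup_yT_i(a,y)-\delta$. Taking $y=b_i$ in the definitions of $u^\pm_{ij}$ gives
\[
u^-_{ij}(a)-\delta\;\le\;u_j(b_i)\;\le\;u^+_{ij}(a)+\delta .
\]
Since $a$ and $\delta$ are arbitrary, $u^-_{ij}\le u^+_{ij}$ everywhere. So all the summands of $\varepsilon_1$ and $\varepsilon_2$ are non-negative, and
\[
\|\mathbf r(a)-\mathbf t\|\le\varepsilon_1\qquad\text{and}\qquad\|\uu_i^+(a)-\uu(b_i)\|\le\varepsilon_2+\delta .
\]
Let $\bar\uu=\uu-\mathbf s$. Using $\mathbf s=\mathbf t+\sum_iA_i\mathbf s$, we obtain
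\begin{equation}\label{e:rec}
\bar\uu(a)=\omega(a)v+\sum_iA_i\bar\uu(b_i)+\bigl(\mathbf r(a)-\mathbf t\bigr)+\sum_iA_i\bigl(\uu_i^+(a)-\uu(b_i)\bigr).
\end{equation}

Let $C$ be the set of non-negative linear combinations of the vectors $A_wv$, and let $D$ be the supremum, over all elements $a$, of the distance from $\bar\uu(a)$ to $C$. Then $D$ is finite, because $\bar\uu$ is bounded and $0\in C$. Since $\omega(a)\ge0$, $v\in C$, and $A_iC\subseteq C$, the sum of the first two terms on the right of~\eqref{e:rec} has distance at most $\sum_i\|A_i\|D\le\frac12D$ from $C$. Hence
\[
D\le\tfrac12D+\varepsilon_1+\tfrac12(\varepsilon_2+\delta),
\]
and letting $\delta$ tend to $0$ yields $D\le2\varepsilon_1+\varepsilon_2$. By assumption, $c\cdot z\le0$ for all $z\in C$. As $\sum_j|c_j|\le1$, it follows that $c\cdot\bar\uu(a)\le D$ for all $a$. So $\Phi\ge0$.
\end{proof}

We now specify the formulas. Take $N=n+1+k$ in Section~\ref{s:coding}, and let
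\[
u_j:=U_j\quad(j\le n),\qquad q:=U_{n+1},\qquad T_i(x,y):=d(x,y)+20B\,U_{n+1+i}(y).
\]
Then $\Phi$ is a two-variable $d$-sentence that can be computed from the cone instance.

\begin{lem}\label{l:counter}
If the cone instance is not non-positive, then $\Phi$ fails in a finite metric space.
\end{lem}

\begin{proof}
Let $c\cdot A_wv>0$, where $w=i_1\dots i_m$, and put $\eta=1/(2m+2)$. We apply Lemma~\ref{l:coding} to $X=\{a_0,\dots,a_m,z,z'\}$, calling $z$ and $z'$ the \emph{sinks}. The excesses on $X$ are
\begin{align*}
e(a_{p-1},a_p)&=-2B+2p\eta, & e(a_p,a_{p'})&=-2B\quad\text{for }|p-p'|\ge2,\\
e(a_p,z)=e(a_p,z')&=-4B+(2p+1)\eta, & e(z,z')&=-B.
\end{align*}
The functions $f_j$ are chosen so that
\[
\uu(a_p)=\tfrac\eta2A_{i_{p+1}}\cdots A_{i_m}v,\qquad q(a_m)=\tfrac\eta2,
\]
with $\uu$ and $q$ zero elsewhere, and so that the \emph{bonus} $20B\,U_{n+1+i}$ is $5B$ at the sinks, $3B$ at those $a_p$ with $p\ge1$ and $i_p=i$, and $0$ elsewhere. All the required values lie in $[-\frac14,\frac14]$. Note that $\|\uu\|\le\eta/2$ everywhere and $\omega=q$.

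We determine the points $b$ that maximize $T_i(a,b)-10B$, which is $e(a,b)$ plus the bonus of $b$.

Suppose first that $a=a_p$. Each sink gives $B+(2p+1)\eta$. If $p<m$ and $i=i_{p+1}$, then $a_{p+1}$ gives $B+(2p+2)\eta$. Every other point of $X$ gives at most $B+2p\eta$, and every point of $H$ gives at most $L<B$.

Suppose next that $a$ is a sink or belongs to $H$. Some sink $b\ne a$ satisfies $e(a,b)\ge-B$ and so gives at least $4B$. A point that is not a sink gives at most $L+3B\le4B-1$.

So in every case the maximum is attained at a point $b_i(a)$, which is $a_{p+1}$ if $a=a_p$ with $p<m$ and $i=i_{p+1}$, and is a sink otherwise. Moreover, every point $b$ satisfies either $\uu(b)=\uu(b_i(a))$ or $T_i(a,b)\le T_i(a,b_i(a))-\eta$. Since $\|\uu\|\le\eta/2$, the point $b_i(a)$ also maximizes $T_i(a,y)\pm u_j(y)$. Therefore
\[
u^+_{ij}(a)=u^-_{ij}(a)=u_j(b_i(a)),
\]
and $\varepsilon_2=0$. The definitions of $\uu$ and $q$ now give $\mathbf r=0$ at every point, so $\varepsilon_1=0$ and $\mathbf s=0$. Hence $\Phi\le-c\cdot\uu(a_0)=-\frac\eta2\,c\cdot A_wv<0$.
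\end{proof}

\subsection{Complexity}

Combining Lemmas~\ref{l:cone}, \ref{l:sound}, and~\ref{l:counter}, we obtain a lower bound that applies to every logic lying between validity and truth in finite metric spaces.

\begin{thm}\label{t:hard}
Let $\Gamma$ be a set of two-variable $d$-sentences that contains all the valid ones, and each of whose members holds in all finite metric spaces. Then $\Gamma$ is $\Pi^0_1$-hard. In particular, $\Gamma$ is not recursively enumerable.
\end{thm}

If $P$ has arity at least two, then $P(x,y,\dots,y)$ can play the role of $d(x,y)$. Together with Propositions~\ref{p:upper} and~\ref{p:monadic}, this gives our first main result.

\begin{thm}\label{t:main}
Fix a signature and a bound $k\in\{1,2,\dots,\infty\}$ on the number of variables.
\begin{enumerate}
\item[(1)] If $k=1$ or all predicates are unary, then validity is decidable in polynomial time.
\item[(2)] Otherwise, validity is $\Pi^0_1$-hard, so the valid sentences have no sound and complete recursive axiomatization. For $k=2$, validity is $\Pi^0_1$-complete.
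\end{enumerate}
In case {\rm(2)}, truth in all finite structures is $\Pi^0_1$-complete.
\end{thm}

\begin{cor}\label{c:affine}
The valid sentences of affine logic are not recursively enumerable, in any one-sorted signature. This holds already for two-variable sentences in the empty signature.
\end{cor}

\section{Finite Models}\label{s:finite}

The $\Pi^0_1$ upper bound for two variables came from the finite model property. In this section we show that this property fails for the full logic. The link between idempotent measures on non-associative structures and Thompson's group, on which the argument rests, is due to Moore~\cite{Moo}.

\subsection{An Inequality for Finite Structures}

Let $P(x)$, $Q(x)$, $S(x)$, and $G(x,y,z)$ be formulas, and put
\[
\rho(x,y,z):=\sup_zG(x,y,z)-G(x,y,z).
\]
We think of $\rho(x,y,z)=0$ as saying that $z$ is a product of $x$ and $y$. Let $\mathcal D$ consist of the eight triples of variables
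\[
\begin{array}{llll}
(x_3,x_4,z_1), & (x_2,z_1,z_2), & (x_1,z_2,z_3), & (x_1,x_2,z_4),\\
(z_4,z_1,z_5), & (x_2,x_3,z_6), & (z_6,x_4,z_7), & (x_1,z_7,z_8).
\end{array}
\]
Under this reading,
\begin{equation}\label{e:brackets}
z_3=x_1(x_2(x_3x_4)),\qquad z_5=(x_1x_2)(x_3x_4),\qquad z_8=x_1((x_2x_3)x_4).
\end{equation}
Let $\Theta$ be the supremum, over all twelve variables, of
\[
\theta:=P(z_5)-P(z_3)+Q(z_8)-Q(z_3)+\sum_{i=1}^4\bigl(S(x_i)-S(z_3)\bigr)-\sum_{\bar y\in\mathcal D}\rho(\bar y).
\]

\begin{lem}\label{l:brouwer}
The sentence $\Theta$ holds in every finite structure.
\end{lem}

\begin{proof}
On a finite domain we can choose a binary operation with $\rho(a,b,ab)=0$ for all $a,b$. For a probability distribution $\mu$ on the domain, let $\mu*\mu$ be the distribution of the product of two independent samples from $\mu$. The map $\mu\mapsto\mu*\mu$ is a continuous self-map of a simplex, so by Brouwer's theorem it has a fixed point $\mu$.

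Sample $x_1,\dots,x_4$ independently from $\mu$, and compute $z_1,\dots,z_8$ as the products prescribed by $\mathcal D$. The two factors of each product depend on disjoint sets of the $x_i$, so by induction each $z_j$ has distribution $\mu$. All the terms $\rho(\bar y)$ vanish. Hence $\theta$ has expectation $0$, and $\Theta\ge0$.
\end{proof}

\subsection{Thompson's Group}

Recall that $F$ is the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and slopes that are powers of $2$. It is generated by the elements $g_1$ and $g_2$ that map the intervals $[0,\frac12],[\frac12,\frac34],[\frac34,\frac78],[\frac78,1]$ affinely, in order, onto
\[
[0,\tfrac14],[\tfrac14,\tfrac12],[\tfrac12,\tfrac34],[\tfrac34,1]\qquad\text{and}\qquad[0,\tfrac12],[\tfrac12,\tfrac58],[\tfrac58,\tfrac34],[\tfrac34,1],
\]
respectively~\cite{CFP}. We use the following theorem from a 2026 preprint; see also the exposition in~\cite{Jus}. No result in the preceding sections depends on it.

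\begin{thm}[\cite{OAI}]\label{t:F}
The group $F$ is not amenable. That is, there is no left-invariant mean on $\ell^\infty(F)$.
\end{thm}

Let $\mathcal T$ be the set of finite ordered binary trees, and let $st$ denote the tree with left subtree $s$ and right subtree $t$.

\begin{lem}\label{l:trees}
There are functions $f_1,f_2\colon\mathcal T\to[-\frac1{32},\frac1{32}]$ and $\gamma>0$ such that, whenever $x_1,\dots,x_4\in\mathcal T$ and $z_3,z_5,z_8$ are given by~\eqref{e:brackets},
\[
f_1(z_5)-f_1(z_3)+f_2(z_8)-f_2(z_3)\le-\gamma .
\]
\end{lem}

\begin{proof}
Consider the subspace of $\ell^\infty(F)$ consisting of the functions
\[
g\mapsto\xi_1(g_1g)-\xi_1(g)+\xi_2(g_2g)-\xi_2(g)\qquad(\xi_1,\xi_2\in\ell^\infty(F)).
\]
Suppose that all these functions had non-negative supremum. By the Hahn--Banach theorem there would be a linear functional on $\ell^\infty(F)$ that vanishes on the subspace and is bounded above by $\sup$. Such a functional is a mean invariant under $g_1$ and $g_2$, and hence under $F$, contradicting Theorem~\ref{t:F}. So some choice of $\xi_1,\xi_2$ gives supremum $-\gamma<0$. By scaling, we may assume that $|\xi_1|,|\xi_2|\le\frac1{32}$.

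Each tree determines a partition of $[0,1]$ into one dyadic interval per leaf. The one-leaf tree gives $[0,1]$, and $st$ gives the partitions of $s$ and $t$ rescaled to $[0,\frac12]$ and $[\frac12,1]$. For a tree $t$ with $n$ leaves, let $\hat t\in F$ map the partition of the right comb with $n$ leaves onto the partition of $t$, affinely on each interval. The three trees in~\eqref{e:brackets} have the same number of leaves, and their subtrees $x_1,\dots,x_4$ occupy the three lists of intervals used to define $g_1$ and $g_2$. Hence $\hat z_5=g_1\hat z_3$ and $\hat z_8=g_2\hat z_3$. So we may take $f_i(t)=\xi_i(\hat t\,)$.
\end{proof}

\subsection{A Metric Countermodel}

Take $N=6$ in Section~\ref{s:coding}, and let $P:=U_1$, $Q:=U_2$, $S:=U_3$, and
\begin{multline*}
G(x,y,z):=\sup_{x',y',z'}\Bigl(d(x,x')+d(y,y')+d(x',z')+d(y',z')+d(z',z)\\
+240B\bigl(U_4(x')+U_5(y')+U_6(z')+U_3(z)\bigr)\Bigr).
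\end{multline*}
With these choices, $\Theta$ is a $d$-sentence.

\begin{lem}\label{l:infinite}
The sentence $\Theta$ fails in a countable complete bounded metric space.
\end{lem}

\begin{proof}
We apply Lemma~\ref{l:coding} to $X=\mathcal T\cup(\mathcal T^2\times\{4,5,6\})$. Extend the functions $f_1,f_2$ of Lemma~\ref{l:trees} by zero. Let $f_3$ be $\frac14$ times the indicator function of $\mathcal T$, and for $j\in\{4,5,6\}$ let $f_j$ be $\frac14$ times that of $\mathcal T^2\times\{j\}$. For $s,t\in\mathcal T$, call the following five pairs \emph{adjacent}:
\begin{gather*}
\{s,(s,t,4)\},\qquad\{t,(s,t,5)\},\qquad\{(s,t,6),st\},\\
\{(s,t,4),(s,t,6)\},\qquad\{(s,t,5),(s,t,6)\}.
\end{gather*}
Give adjacent pairs distance $9B$ and all other pairs of distinct elements of $X$ distance $8B$. The resulting space is countable, bounded, and uniformly discrete, hence complete.

We claim that
\begin{equation}\label{e:rho}
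\rho(x,y,z)<B\ \text{ implies }\ z\in\mathcal T,\ \text{ and also }\ z=xy\ \text{ if }x,y\in\mathcal T.
\end{equation}
In the definition of $G$, the sum of the five distances lies in $[0,55B]$. The remaining term is $240B$ if the four values $U_4(x')$, $U_5(y')$, $U_6(z')$, $U_3(z)$ are all non-zero, and is at most $180B$ otherwise. So $\sup_zG(x,y,z)\ge240B$, while $G(x,y,z)\le235B$ for $z\notin\mathcal T$. This proves the first part.

Now let $x,y\in\mathcal T$. When the four values are non-zero, all six points belong to $X$. The five distances then sum to $45B$ if all five pairs are adjacent, and to at most $44B$ otherwise. They are all adjacent exactly when $x'=(x,y,4)$, $y'=(x,y,5)$, $z'=(x,y,6)$, and $z=xy$. Hence $G(x,y,xy)=285B$ and $G(x,y,z)\le284B$ for $z\ne xy$, which proves~\eqref{e:rho}.

It remains to bound $\theta$. The terms involving $P$ and $Q$ sum to at most $\frac18$, those involving $S$ sum to at most $1$, and $\rho\ge0$. So if $\rho(\bar y)\ge B$ for some $\bar y\in\mathcal D$, then $\theta\le\frac98-B$. Otherwise, by~\eqref{e:rho}, every $z_j$ belongs to $\mathcal T$ and $S(z_3)=\frac14$. If in this case some $x_i\notin\mathcal T$, then $\theta\le\frac18-\frac14$. If all the $x_i$ belong to $\mathcal T$, then~\eqref{e:rho} gives~\eqref{e:brackets}, and $\theta\le-\gamma$ by Lemma~\ref{l:trees}. Hence $\Theta<0$.
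\end{proof}

Passing from a metric space to a $\delta$-dense subspace changes the value of a $d$-sentence $\f$ by at most $2\delta|\f|$, as an induction on formulas shows. A $d$-sentence that holds in all finite metric spaces therefore holds in all compact ones. Our second main result now follows from Lemmas~\ref{l:brouwer} and~\ref{l:infinite}.

\begin{thm}\label{t:fmp}
There is a $d$-sentence that holds in all finite structures and all compact metric spaces, but fails in a countable complete bounded metric space. Hence neither the lattice-free predicate logic nor affine logic has the finite model property.
\end{thm}

\section{Concluding Remarks}

We have shown that the non-axiomatizability of real-valued predicate logic does not depend on the lattice connectives. Addition, subtraction, two variables, and a metric suffice. In particular, the axiomatization of the one-variable fragment in~\cite{MT} has no recursive extension that is sound and complete for two variables, and no recursive calculus for affine logic can be exactly, rather than approximately, complete.

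The main remaining question is whether validity with an unrestricted number of variables is $\Pi^0_1$-complete, $\Pi^0_2$-complete, or of intermediate degree. Theorem~\ref{t:fmp} shows that a $\Pi^0_1$ upper bound cannot be obtained by enumerating finite countermodels. Any procedure that enumerates the invalid sentences must also list $\Theta$, for which the only countermodel we know comes from the nonamenability of $F$. It would be useful to have an elementary example, and to know whether the finite model property already fails with three variables.

\end{document}
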